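# THE SPECTRUM OF THE CENTRALIZERS OF SYMMETRIC GROUPS IN POSITIVE CHARACTERISTIC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irreducible representations of the centralizer of $S_l$ in the group algebra of $S_n$, for all $l\le n$ and every positive characteristic $p$. They are singled out by one quadratic inequality on the eigenvalues of the Young–Jucys–Murphy elements, and they are indexed by Kleshchev bipartitions. We also disprove, for every $p\ge5$, the conjecture of Ellers and Murray on the blocks of these centralizers. Bibliography: 19 titles.

## 0. Introduction

We extend the spectral description of the representations of $S_n$, due to Vershik and Okounkov, to chains $S_l\subset S_{l+1}\subset\dots\subset S_n$ that start at an arbitrary level, over fields of positive characteristic.

The main theorem of [19] (Theorem 5.8) concerns the Young–Jucys–Murphy (YJM-) elements
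$$X_j=(1\;j)+(2\;j)+\dots+(j-1\;\,j)$$
over $\mathbb C$. Their joint eigenvalues are the content vectors of Young tableaux, and the irreducible representations correspond to the diagrams of these tableaux.

Two extensions of this theorem are known. In the first, the chain starts at $S_l$, and the group algebra is replaced by the centralizer $Z(l,m)$ of $S_l$ in the group algebra of $S_n$, where $n=l+m$. Over $\mathbb C$, its irreducible representations are indexed by skew diagrams $\lambda/\mu$ (see [3, 17] and [19, Sec. 7]). In the second, $l=0$ but the field has characteristic $p$. This is the theory of Kleshchev and Grojnowski [10, 13], in which a crystal replaces the Young graph.

Little is known when both changes are made at once. Ellers and Murray treated $m=1$ in [7] and $m\le3$ in [8]. A construction of irreducible modules modelled on that of James was shown to fail in [6]. Fayers and Putignano [9] describe the general classification as far out of reach.

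We give this classification for all $l$, $m$ and $p$. A block of $S_l$ is encoded by the vector $\beta=\sum_{i\in\mathbb Z/p\mathbb Z}\beta_i\alpha_i$, where $\beta_i$ counts the boxes of residue $i$ in a diagram. Put
$$d(\beta)=\beta_0-\tfrac12\sum_i(\beta_i-\beta_{i+1})^2 .$$
An irreducible representation of $Z(l,m)$ is determined by such a block and an irreducible module $L$ over the degenerate affine Hecke algebra $H_m$. Our results are the following.

1. *A pair $(\beta,L)$ comes from $Z(l,m)$ if and only if $d(\beta+\alpha_{a_1}+\dots+\alpha_{a_j})\ge0$ for every weight $(a_1,\dots,a_m)$ of $L$ and all $0\le j\le m$* (Theorem 4.1). This inequality takes the place of the three conditions that define content vectors in [19].
2. *The irreducible representations of $Z(l,m)$ are indexed by the pairs of $p$-restricted partitions $\mu\vdash l-kp$, $\lambda\vdash n-kp$, $k\ge0$, with $\operatorname{roof}(\mu)\subset\operatorname{base}(\lambda)$* (Corollary 5.1). Here roof and base are the explicit $p$-cores studied in [2]. Each representation is constructed as a space of intertwining operators.
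3. *For $p\ge5$, the blocks of $Z(l,m)$ are not determined by the blocks of $S_l$ and $S_n$* (Theorem 6.1). Ellers and Murray conjectured that they are. The conjecture was known for $m\le3$ [8] and for skew diagrams without repeated residues [9].

We do not find a corrected description of the blocks, and we do not decide the block conjecture for $p=2,3$.

Section 1 collects what we need from the theory of Kleshchev and Grojnowski. In Sec. 2 we attach irreducible modules to certain pairs of representations of symmetric groups. In Sec. 3 we show that the number of these pairs obeys the same recursion as the number of all irreducible $H_m$-modules. The main theorem is deduced in Sec. 4, and Secs. 5 and 6 contain the corollaries and the counterexample.

Several ideas come from elsewhere. Lemma 3.2 is a module version of Kashiwara's string property of Demazure crystals [12]. The count in Sec. 4 is an affine analog of the nonsymmetric Cauchy identity of Lascoux [14]; see also [4]. The points at which we evaluate $d$ span the polytopes of Tingley and Webster [18], and Lemma 4.2 uses a shuffle argument that is standard in that theory. Irreducible modules over KLR algebras of affine type A are realized as heads of skew Specht modules in [16]. It is conjectured in [1] that the skew Specht modules attached to Kleshchev bipartitions already yield all of them, with repetitions. Theorem 4.1 gives a parametrization by such bipartitions, without repetitions once $\beta$ is fixed, but we make no claim about Specht modules.

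## 1. Centralizers and the degenerate affine Hecke algebra

Let $F$ be an algebraically closed field of characteristic $p>0$, and let $I=\mathbb Z/p\mathbb Z\subset F$. All modules are finite-dimensional. Let $Q=\mathbb Z^I$, with standard basis $\{\alpha_i\}$ and nonnegative cone $Q_+$. Put
$$|\beta|=\sum_i\beta_i,\qquad \delta=\sum_i\alpha_i,\qquad(\beta,\gamma)=\sum_i(\beta_i-\beta_{i+1})(\gamma_i-\gamma_{i+1}).$$
This form is positive semidefinite, with radical $\mathbb Z\delta$, and $d(\beta)=\beta_0-\frac12(\beta,\beta)$. Set
$$h_i(\beta)=[i=0]-(\beta,\alpha_i),\qquad r_i\beta=\beta+h_i(\beta)\alpha_i,$$
where $[i=0]$ is $1$ for $i=0$ and $0$ otherwise. Direct calculation gives
$$\begin{gathered}d(\beta+k\delta)=d(\beta)+k,\qquad d(\beta+t\alpha_i)=d(\beta)+t(h_i(\beta)-t),\\ d(\beta+\theta)+d(\beta-\theta)=2d(\beta)-(\theta,\theta).\end{gathered}\tag{1.1}$$
The *content* of a sequence $(a_1,\dots,a_m)\in I^m$ is $\sum_j\alpha_{a_j}$.

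We use six known facts. For (A) see [11, 13]; for (B)–(F) see [13, Part I] and [10].

**(A)** The eigenvalues of the YJM-elements lie in $I$. The blocks of $F[S_l]$ are indexed by the $\beta\in Q$ with $|\beta|=l$ and $d(\beta)\ge0$. The block idempotent $1_\beta$ projects onto the generalized eigenspaces of $(X_1,\dots,X_l)$ whose eigenvalue has content $\beta$. The vectors $\kappa$ with $d(\kappa)=0$ correspond to $p$-cores, and we call them *cores*. They form the orbit of $0$ under the reflections $r_i$. The block of a core $\kappa$ is a matrix algebra, so its irreducible module $S^\kappa$ is projective.

**(B)** Let $B$ be the set of irreducible modules over all the algebras $F[S_n]$, $n\ge0$. Write $\operatorname{cont}D$ for the block of $D\in B$. Restriction and induction by one step split into exact functors $\operatorname{Res}_i$ and $\operatorname{Ind}_i$, which change the block by $-\alpha_i$ and $+\alpha_i$. They preserve projective modules, and on classes of projective modules they satisfy $[\operatorname{Res}_i,\operatorname{Ind}_j]=[i=j]\,h_i$.

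If $\operatorname{Res}_iD\ne0$, its socle and head are the same irreducible module $\tilde e_iD$. Similarly, $\operatorname{Ind}_i$ defines $\tilde f_i$. These operators make $B$ the crystal $B(\Lambda_0)$ of $\widehat{\mathfrak{sl}}_p$. In particular, $B$ splits into *$i$-strings* $D_0,\dots,D_t$, with
$$\tilde f_iD_{s-1}=D_s,\qquad\tilde e_iD_s=D_{s-1},\qquad h_i(\operatorname{cont}D_s)=t-2s .$$

**(C)** The algebra $H_m$ is generated by $S_m$ and commuting elements $Y_1,\dots,Y_m$, subject to $s_jY_j+1=Y_{j+1}s_j$ and $s_jY_k=Y_ks_j$ for $k\ne j,j+1$. We consider only modules whose *weights*, that is, joint eigenvalues of the $Y_j$, lie in $I^m$. Weights are counted with the dimensions of the generalized eigenspaces. Every module is a direct sum of submodules in each of which all weights have the same content. Let $\operatorname{Irr}(\alpha)$ be the set of irreducible modules of content $\alpha$. The weights of the module $L_1\circ L_2$ induced from an $H_{m_1}\otimes H_{m_2}$-module $L_1\boxtimes L_2$ are the shuffles of the weights of $L_1$ and $L_2$.

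**(D)** For $L\in\operatorname{Irr}(\alpha)$, let $\varepsilon_i(L)$ be the largest number of consecutive letters $i$ at the end of a weight of $L$. Let $e_iL$ be the generalized $i$-eigenspace of $Y_m$, viewed as an $H_{m-1}$-module. If it is nonzero, its socle $\tilde e_iL$ is irreducible, and $\varepsilon_i(\tilde e_iL)=\varepsilon_i(L)-1$. The beginnings of weights and the element $Y_1$ define $\varepsilon_i^*$, $e_i^*$, $\tilde e_i^*$ in the same way. The number
$$J_i(L)=\varepsilon_i(L)+\varepsilon_i^*(L)-(\alpha,\alpha_i)$$
is nonnegative, and
$$J_i(L)=\max\{0,\,J_i(L')-1\}\quad\text{if }L'=\tilde e_iL\text{ or }L'=\tilde e_i^*L. \tag{1.2}$$
This is the "jump lemma" for the crystal $B(\infty)$; see [13, Chap. 10], and [15, Sec. 6] or [18, Proposition 1.4] for this form of it.

**(E)** Put $K(\alpha)=\#\operatorname{Irr}(\alpha)$, with $K(\alpha)=0$ for $\alpha\notin Q_+$. Then $K$ is the Kostant partition function of $\widehat{\mathfrak{sl}}_p$. Since a simple reflection permutes the positive roots other than $\alpha_i$, the function $K(\alpha)-K(\alpha-\alpha_i)$ is invariant under $\alpha\mapsto\alpha-(\alpha,\alpha_i)\alpha_i$.

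**(F)** An irreducible $H_m$-module $L$ factors through $F[S_m]$, via $Y_j\mapsto X_j$, if and only if $\varepsilon_i^*(L)\le[i=0]$ for all $i$.

From now on, $n=l+m$ and $Z(l,m)$ is the centralizer of $S_l$ in $F[S_n]$. Let $Z(l)$ be the center of $F[S_l]$. The following result is Olshanski's [17]; we include a proof that works in any characteristic.

**Proposition 1.1.** *The homomorphism $Z(l)\otimes H_m\to Z(l,m)$ given by $Y_j\mapsto X_{l+j}$, $s_j\mapsto s_{l+j}$ is surjective.*

*Proof.* The image contains the permutations of $l+1,\dots,n$, and hence the elements $u_j=\sum_{a\le l}(a\;\,l+j)$. The algebra $Z(l,m)$ is spanned by the sums over $S_l$-conjugacy classes. Such a class is determined by three data:

- the permutation $\sigma$ obtained by erasing $1,\dots,l$ from the cycles;
- the numbers $t_j$ of erased symbols that directly follow $l+j$;
- the type $\nu$ of the nontrivial cycles contained in $\{1,\dots,l\}$.

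Let $C_\nu\in Z(l)$ be the class sum of type $\nu$, and expand $C_\nu\,\sigma\,u_1^{t_1}\cdots u_m^{t_m}$. The terms in which no symbol from $\{1,\dots,l\}$ is used twice add up to the required class sum. All other terms move fewer of these symbols. Induction on the number of moved symbols completes the proof. $\square$

The algebra $Z(l)$ is central in $Z(l,m)$. Thus an irreducible $Z(l,m)$-module is determined by a block $\beta$ of $S_l$ and an irreducible $H_m$-module $L$. In this case we say that $L$ *occurs over* $\beta$.

**Definition.** Let $\beta\in Q$. The *path* of a weight $(a_1,\dots,a_m)$ consists of the points
$$\beta+\alpha_{a_1}+\dots+\alpha_{a_j},\qquad0\le j\le m .$$
Denote by $d_\beta(L)$ the minimum of $d$ on the paths of all weights of $L$.

By (1.1), $d_{\beta+k\delta}(L)=d_\beta(L)+k$.

**Lemma 1.2.** *If $L$ occurs over $\beta$, then $d_\beta(L)\ge0$, and $L$ also occurs over $\beta+\delta$.*

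*Proof.* The module $L$ is a composition factor of the left $Z(l,m)$-module $1_\beta F[S_n]$. Hence every weight of $L$ is the final part of an eigenvalue of $(X_1,\dots,X_n)$ whose first $l$ entries have content $\beta$. By (A), every point of its path is a block, so $d_\beta(L)\ge0$.

Let $P\subset S_{l+p}$ be generated by the cycle $(1\,2\dots p)$. Its centralizer in $S_{n+p}$ is $P\times S_n$. The Brauer homomorphism deletes the permutations outside this centralizer. Following it by $P\to1$, we obtain an algebra homomorphism
$$\pi:Z(l+p,m)\to Z(l,m).$$
It sends $X_{l+p+j}$ to $X_{l+j}$, $s_{l+p+j}$ to $s_{l+j}$, and $Z(l+p)$ into $Z(l)$. So the pull-back of $(\beta,L)$ is $(\beta',L)$, where $\beta'$ is the Brauer correspondent of $\beta$. The Brauer correspondence preserves $p$-cores [11, Chap. 6], so $\beta'=\beta+\delta$. $\square$

## 2. Standard pairs

Let $D',D\in B$ be modules over $S_l$ and $S_n$, where $l\le n$. We write $\operatorname{Hom}(D',D)$ for the space of $S_l$-homomorphisms. It is a $Z(l,m)$-module, on which $Z(l)$ acts through the block of $D'$. Its weights have content $\operatorname{cont}D-\operatorname{cont}D'$. Put
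$$\operatorname{Tr}f=\sum_{g\in S_l}gfg^{-1},\qquad L(D',D)=\{\operatorname{Tr}f:\ f:D'\to D\text{ linear}\}.$$
This is a submodule of $\operatorname{Hom}(D',D)$. By Higman's criterion, it consists of the homomorphisms that factor through a projective $S_l$-module.

The next statement holds for any finite group and subgroup, and is in the spirit of the classical theory of relative traces.

**Proposition 2.1.** *The $Z(l,m)$-module $L(D',D)$ is zero or irreducible. The nonzero modules attached to different pairs are not isomorphic.*

*Proof.* Let $0\ne\phi\in\operatorname{Hom}(D',D)$ and $a\in F[S_n]$. Then $\operatorname{Tr}a\in Z(l,m)$ and $(\operatorname{Tr}a)\phi=\operatorname{Tr}(a\phi)$. The map $\phi$ is injective, and $a$ can act on $D$ as any linear operator. So $a\phi$ runs over all linear maps $D'\to D$, and
$$(\operatorname{Tr}F[S_n])\,\phi=L(D',D). \tag{2.1}$$
This proves the first claim.

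Suppose that $L(D',D)\ne0$, and let $(D_1',D_1)$ be another pair. Either $D_1\not\cong D$, or $D_1=D$ and $\phi(D')$ meets the sum of the images of all homomorphisms $D_1'\to D$ trivially. In both cases we can prescribe $a\phi$ arbitrarily while requiring $a\operatorname{Hom}(D_1',D_1)=0$. Hence some $\operatorname{Tr}a$ annihilates $L(D_1',D_1)$ but not $L(D',D)$. $\square$

For a core $\kappa$, put
$$B_\kappa=\{D'\in B:\ \operatorname{Hom}(D',S^\kappa)\ne0\},\qquad B^\kappa=\{D\in B:\ \operatorname{Hom}(S^\kappa,D)\neq0\}.$$
Here $D'$ has degree at most $|\kappa|$, and $D$ has degree at least $|\kappa|$. Since $S^\kappa$ is projective, these two spaces of homomorphisms are the irreducible modules $L(D',S^\kappa)$ and $L(S^\kappa,D)$.

**Definition.** A pair $(D',D)$ is *standard* if $D'\in B_\kappa$ and $D\in B^\kappa$ for some core $\kappa$. Denote the set of standard pairs by $\mathcal S$.

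Thus a pair is standard when there are embeddings $D'\subset S^\kappa\subset D$. Their composition is nonzero and factors through a projective module. Composition therefore defines a nonzero, hence injective, homomorphism of $H_{m_1}\otimes H_{m_2}$-modules
$$L(D',S^\kappa)\boxtimes L(S^\kappa,D)\hookrightarrow L(D',D), \tag{2.2}$$
where $m_1=|\kappa|-l$ and $m_2=n-|\kappa|$. In particular, $L(D',D)\ne0$, and one of its paths starting at $\operatorname{cont}D'$ contains $\kappa$. Together with Lemma 1.2, this gives
$$d_{\operatorname{cont}D'}(L(D',D))=0. \tag{2.3}$$

For arbitrary $\beta,\gamma\in Q$, let $\mathcal S(\beta,\gamma)$ be the set of triples $(k,D',D)$ such that
$$k\in\mathbb Z,\qquad(D',D)\in\mathcal S,\qquad\operatorname{cont}D'=\beta-k\delta,\qquad\operatorname{cont}D=\gamma-k\delta .$$
Note that $k$ may be negative.

**Proposition 2.2.** *The map*
$$\Phi_{\beta,\gamma}:\mathcal S(\beta,\gamma)\to\operatorname{Irr}(\gamma-\beta),\qquad(k,D',D)\mapsto L(D',D),$$
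*is injective, and $k=d_\beta(L(D',D))$.*

*Proof.* The formula for $k$ follows from (2.3). So the $H_m$-module $L(D',D)$ determines $k$, and hence the block of $D'$. By Proposition 1.1, it then determines the module over the centralizer. By Proposition 2.1, it determines the pair. $\square$

We put $N(\beta,\gamma)=\#\mathcal S(\beta,\gamma)$. Thus $N(\beta,\gamma)\le K(\gamma-\beta)$.

## 3. Strings

Fix $i\in I$. The product of two $i$-strings is a rectangle in $B\times B$. Its *hook* consists of the pairs $(D',D)$ in which $D'$ is first in its string or $D$ is last in its string.

**Proposition 3.1.** *The intersection of $\mathcal S$ with any such rectangle is empty, the hook, or the whole rectangle.*

The reflection $r_i$ groups the cores into pairs
$$\kappa,\qquad\kappa^+=\kappa+q\alpha_i,\qquad q=h_i(\kappa)\ge0 .$$
By (1.1),
$$d(\kappa-\alpha_i)<0,\qquad d(\kappa^++\alpha_i)<0. \tag{3.1}$$
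Hence $\operatorname{Res}_iS^\kappa=0$ and $\operatorname{Ind}_iS^{\kappa^+}=0$. The string that begins with $S^\kappa$ ends with $S^{\kappa^+}$. Therefore $S^\kappa$ embeds in $S^{\kappa^+}$, and
$$B^{\kappa^+}\subset B^\kappa,\qquad B_\kappa\subset B_{\kappa^+}.$$
The proposition will follow from a more precise statement.

**Lemma 3.2.** (1) *The set $B^\kappa$ is a union of $i$-strings. Each of them either lies in $B^{\kappa^+}$ or meets it exactly in its last element.*

(2) *The set $B_{\kappa^+}$ is a union of $i$-strings. Each of them either lies in $B_\kappa$ or meets it exactly in its first element.*

*Proof.* Let $P(D)$ denote the projective cover of $D$, which is also its injective hull.

(1) By Frobenius reciprocity, $D\in B^\kappa$ if and only if $P(D)$ is a summand of a module of the form
$$M=\operatorname{Ind}_{a_u}\cdots\operatorname{Ind}_{a_1}S^\kappa .$$
The module $\operatorname{Ind}_iM$ has the same form. By the commutation relations in (B) and the equality $\operatorname{Res}_iS^\kappa=0$, the class of $\operatorname{Res}_iM$ is an integer combination of classes of modules of this form. So every indecomposable summand of $\operatorname{Res}_iM$ is a summand of one of them. Now $P(\tilde e_iD)$ is a summand of $\operatorname{Res}_iP(D)$, and $P(\tilde f_iD)$ is a summand of $\operatorname{Ind}_iP(D)$. Hence $B^\kappa$ is a union of strings.

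Let $D_0,\dots,D_t$ be one of these strings, and put $L_s=\operatorname{Hom}(S^\kappa,D_s)$. These modules are irreducible, and
$$e_iL_s=\operatorname{Hom}(S^\kappa,\operatorname{Res}_iD_s).$$
This space is zero for $s=0$ and contains $L_{s-1}$ for $s>0$. Thus $L_{s-1}=\tilde e_iL_s$ and $\varepsilon_i(L_s)=s$. The content $\theta_s$ of $L_s$ satisfies
$$(\theta_s,\alpha_i)=h_i(\kappa)-h_i(\operatorname{cont}D_s)=q-t+2s .$$
Consequently,
$$J_i(L_s)=(t-s)-\bigl(q-\varepsilon_i^*(L_s)\bigr). \tag{3.2}$$

By (3.1) and Lemma 1.2, $\varepsilon_i^*(L_s)\le q$. Equality means that the idempotent $1_{\kappa^+}$ acts nontrivially on $L_s$. This happens exactly when $D_s\in B^{\kappa^+}$, because $1_{\kappa^+}D_s$ is a sum of copies of $S^{\kappa^+}$, each of which contains $S^\kappa$. So $J_i(L_s)\le t-s$, with equality if and only if $D_s\in B^{\kappa^+}$.

On the other hand, (1.2) gives $J_i(L_s)=\max\{0,J_i(L_0)-s\}$. If $J_i(L_0)=t$, equality holds for all $s$. If $J_i(L_0)<t$, it holds only for $s=t$.

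(2) We have $D'\in B_{\kappa^+}$ if and only if $P(D')$ is a summand of some $\operatorname{Res}_{a_u}\cdots\operatorname{Res}_{a_1}S^{\kappa^+}$. Since $\operatorname{Ind}_iS^{\kappa^+}=0$, the argument above shows that $B_{\kappa^+}$ is a union of strings.

For such a string $D'_0,\dots,D'_t$, put $L_s=\operatorname{Hom}(D'_{t-s},S^{\kappa^+})$. By Frobenius reciprocity,
$$e_i^*L_s=\operatorname{Hom}(\operatorname{Ind}_iD'_{t-s},S^{\kappa^+}).$$
This space is zero for $s=0$ and contains $L_{s-1}$ for $s>0$. Thus $L_{s-1}=\tilde e_i^*L_s$ and $\varepsilon_i^*(L_s)=s$. Again $(\theta_s,\alpha_i)=q-t+2s$, so (3.2) holds with $\varepsilon_i$ in place of $\varepsilon_i^*$.

By (3.1), $\varepsilon_i(L_s)\le q$. Equality means that $\operatorname{Hom}(D'_{t-s},1_\kappa S^{\kappa^+})\ne0$, that is, $D'_{t-s}\in B_\kappa$. As before, this holds either for all $s$ or only for $s=t$. $\square$

*Proof of Proposition 3.1.* Let the rectangle be $\sigma'\times\sigma$, and consider one pair $\kappa,\kappa^+$. By the lemma, this pair contributes no standard pairs to the rectangle unless $\sigma'\subset B_{\kappa^+}$ and $\sigma\subset B^\kappa$. Suppose that both inclusions hold. Then $B_\kappa\times B^\kappa$ contributes either the whole rectangle or the pairs with $D'$ first. Likewise, $B_{\kappa^+}\times B^{\kappa^+}$ contributes either the whole rectangle or the pairs with $D$ last. It remains to take the union over all pairs of cores. $\square$

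Let $\beta$ and $\gamma$ each vary in a fixed coset of $\mathbb Z\alpha_i$ in $Q$. They are then determined by $a=h_i(\beta)$ and $b=h_i(\gamma)$, and we write $f[a,b]$ for $f(\beta,\gamma)$. In these coordinates, $(r_i\beta,r_i\gamma)$ is $[-a,-b]$. Moreover,
$$(\gamma-\beta,\alpha_i)=a-b,\qquad|\gamma-\beta|=\mathrm{const}+\tfrac12(a-b). \tag{3.3}$$

**Corollary 3.3.** *Both $N(\beta,\gamma)$ and $K(\gamma-\beta)$ satisfy*
$$f[a,b]+f[-a-2,-b]+f[-a,b+2]=f[-a,-b]+f[-a-2,b]+f[a,b+2]. \tag{3.4}$$

*Proof.* The relation holds for every function that is even in $a$ and even in $b$. It also holds for every function invariant under both $a\mapsto-a-2$ and $b\mapsto2-b$. In each case the six terms cancel in pairs.

The indicator of a rectangle $|a|\le t'$, $|b|\le t$ is of the first kind. The complement of the hook in this rectangle is $|a+1|\le t'-1$, $|b-1|\le t-1$, whose indicator is of the second kind. By Proposition 3.1, $N$ is a sum of indicators of rectangles and hooks, and this sum is finite at each point. So $N$ satisfies (3.4).

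By (3.3), $K(\gamma-\beta)$ is a function $g(x)$ of $x=a-b$. For such a function, (3.4) reads
$$g(x)-g(x-2)=g(-x)-g(-x-2),$$
which is the invariance stated in (E). $\square$

## 4. Main theorem

**Theorem 4.1.** (1) *For all $\beta,\gamma\in Q$, the map $\Phi_{\beta,\gamma}$ is a bijection.*

(2) *An irreducible $H_m$-module $L$ occurs over $\beta$ if and only if $d_\beta(L)\ge0$.*

(3) *The irreducible $Z(l,m)$-modules are in bijection with the standard pairs $(D',D)$ of degrees $l-kp$ and $n-kp$, where $k\ge0$. The module attached to such a pair is the pull-back of $L(D',D)$ along $\pi^k$.*

The proof is by induction on $m=|\gamma-\beta|$. We first treat the modules for which the minimum of $d$ is attained inside a path.

**Lemma 4.2.** *Assume that claim* (1) *holds whenever $|\gamma-\beta|<m$. Let $|\gamma-\beta|=m$ and $L\in\operatorname{Irr}(\gamma-\beta)$. If the minimum $d_\beta(L)$ is attained at a point $\kappa\ne\beta,\gamma$, then $L$ lies in the image of $\Phi_{\beta,\gamma}$.*

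*Proof.* After shifting $\beta,\kappa,\gamma$ by a multiple of $\delta$, we may assume that $d_\beta(L)=d(\kappa)=0$. Put $m_1=|\kappa-\beta|$ and $m_2=|\gamma-\kappa|$. For an $H_m$-module $M$, let $M_\kappa$ be the sum of the generalized weight spaces whose first $m_1$ entries have content $\kappa-\beta$. This is an $H_{m_1}\otimes H_{m_2}$-submodule.

Choose an irreducible submodule $L_1\boxtimes L_2\subset L_\kappa$. Then $d_\beta(L_1)=d_\kappa(L_2)=0$. The only irreducible module in the block $\kappa$ is $S^\kappa$, so the assumption gives
$$L_1=L(D',S^\kappa),\qquad L_2=L(S^\kappa,D)$$
for some $D'$ and $D$ of contents $\beta$ and $\gamma$. The pair $(D',D)$ is standard. By (2.2), $L(D',D)$ also contains $L_1\boxtimes L_2$. Hence both $L$ and $L(D',D)$ are quotients of $L_1\circ L_2$.

Consider a shuffle of a weight of $L_1$ and a weight of $L_2$ that contributes to $(L_1\circ L_2)_\kappa$. Suppose that it is not their concatenation. Then a nonempty final segment of the first weight has the same content $\theta$ as an initial segment of the second. So
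$$d(\kappa-\theta)\ge0,\qquad d(\kappa+\theta)\ge0 .$$
By (1.1), the sum of these numbers is $-(\theta,\theta)$. Thus $\theta=c\delta$ with $c>0$, and $d(\kappa-\theta)=-c<0$, a contradiction.

It follows that $\dim(L_1\circ L_2)_\kappa=\dim L_1\cdot\dim L_2$. Only one composition factor of $L_1\circ L_2$ can therefore contain $L_1\boxtimes L_2$, and so $L\cong L(D',D)$. $\square$

*Proof of Theorem 4.1.* Put
$$E(\beta,\gamma)=K(\gamma-\beta)-N(\beta,\gamma)\ge0 .$$
Claim (1) says that $E=0$. Suppose not, and choose $\beta,\gamma$ with $E(\beta,\gamma)>0$ and $m=|\gamma-\beta|$ minimal. Put $\alpha=\gamma-\beta\in Q_+$.

We first show that
$$E(r_i\beta,r_i\gamma)=E(\beta,\gamma)\quad\text{whenever }(\alpha,\alpha_i)\ge0. \tag{4.1}$$
The hypothesis means that $a\ge b$. By (3.3) and minimality, $E[a',b']=0$ whenever $a'-b'<a-b$.

If $a\ge0$, apply (3.4) to $E$. In the four terms other than $E[a,b]$ and $E[-a,-b]$, the differences of the arguments are
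$$b-a-2,\qquad-a-b-2,\qquad-a-b-2,\qquad a-b-2 .$$
All are less than $a-b$. If $a<0$, then $b<0$, and we apply (3.4) at $(-a,-b)$. The four differences are now
$$a-b-2,\qquad a+b-2,\qquad a+b-2,\qquad b-a-2,$$
and again all are less than $a-b$. In both cases $E[a,b]=E[-a,-b]$, which is (4.1).

If $\alpha\notin\mathbb Z\delta$, then $(\alpha,\alpha)>0$, so $(\alpha,\alpha_i)>0$ for some $i$. Then $|r_i\gamma-r_i\beta|<m$, and (4.1) contradicts minimality. Hence $\alpha=c\delta$ with $c\ge0$.

Now (4.1) applies to every $i$, and the reflections do not change $\gamma-\beta$. The function $E$ is also invariant under shifting both arguments by $\delta$. By a shift we make $\beta$ a core, and by reflections we then make it zero. So it remains to show that every $L\in\operatorname{Irr}(c\delta)$ lies in the image of $\Phi_{0,c\delta}$. Note that $d_0(L)\le d(0)=0$.

Suppose that $d_0(L)<0$. The values of $d$ at the endpoints are $0$ and $c$, so the minimum is attained elsewhere, and Lemma 4.2 applies.

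Suppose that $d_0(L)=0$. We have $d(\alpha_i)<0$ for $i\ne0$, and $d(2\alpha_0)<0$. Hence $\varepsilon_i^*(L)\le[i=0]$ for all $i$. By (F), $L$ is an irreducible $S_m$-module $D$. Then $L=L(\mathbf 1,D)$, where $\mathbf 1$ is the irreducible module over $S_0$, and this pair is standard with $\kappa=0$.

This contradiction proves (1).

In (2), necessity is part of Lemma 1.2. Conversely, let $k=d_\beta(L)\ge0$. By (1), $L=L(D',D)$ with $\operatorname{cont}D'=\beta-k\delta$. So $L$ occurs over $\beta-k\delta$, and we apply Lemma 1.2 $k$ times. Claim (3) follows from (1), (2) and Proposition 1.1. $\square$

## 5. Comments and corollaries

We now express standardness in terms of diagrams. Label $B$ by $p$-restricted partitions, $\lambda\mapsto D_\lambda$, using the realization of $B(\Lambda_0)$ in [2].

Encode such a partition by the set $A=\{\lambda_j-j: j\ge1\}$, and let $U=\{x\in A:\ x-p\notin A\}$. There are two moves.

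- *Up.* Take $x=\max U$. Replace it by the least $y>x$ such that $y\not\equiv x\pmod p$, $y\notin A$ and $y-p\in A$.
- *Down.* Take $x=\min U$. Find the least $y\in A$ such that either $y=x$, or $y>x-p$ and $y+p\notin A$. Replace $y$ by $x-p$.

Repeating the first move until $U$ is empty gives a $p$-core $\operatorname{roof}(\lambda)$. Repeating the second gives a $p$-core $\operatorname{base}(\lambda)$. The main theorem of Ariki, Kreiman and Tsuchioka [2] states that $\lambda\otimes\mu$ lies in the component of $\varnothing\otimes\varnothing$ in $B(\Lambda_0)\otimes B(\Lambda_0)$ if and only if $\operatorname{roof}(\mu)\subset\operatorname{base}(\lambda)$. Such pairs are called *Kleshchev bipartitions*.

**Corollary 5.1.** *The pair $(D_\mu,D_\lambda)$ is standard if and only if $\operatorname{roof}(\mu)\subset\operatorname{base}(\lambda)$. Hence the irreducible $Z(l,m)$-modules are indexed by the Kleshchev bipartitions with $|\mu|=l-kp$, $|\lambda|=n-kp$, $k\ge0$.*

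*Proof.* Identify $(D',D)$ with $D\otimes D'\in B\otimes B$, using Kashiwara's tensor product rule. Each rectangle is a union of $i$-strings of $B\otimes B$, and its hook is the longest of them. By Proposition 3.1, $\mathcal S$ is therefore a union of connected components.

In the highest element $D\otimes D'$ of a component, the first factor is highest, so $D=\mathbf 1$. If this pair is standard, the degree of $D'$ is at most that of $D$, so $D'=\mathbf 1$. Thus $\mathcal S$ is the component of $\mathbf 1\otimes\mathbf 1$. Now apply [2] and Theorem 4.1. $\square$

**Remark 5.2.** If $p>n$, then $k=0$ and all the diagrams involved are $p$-cores. The condition becomes $\mu\subset\lambda$, and we recover the skew diagrams; for $l=0$ these are the Young diagrams of [19]. For $l=0$ and arbitrary $p$, we recover the $p$-restricted partitions of $n$. For $m=0$, we recover the indexing of the blocks of $S_n$ by $p$-cores.

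The theorem also describes the projective summands of restrictions of irreducible modules.

**Corollary 5.3.** *The restriction of an irreducible $F[S_n]$-module $D_\lambda$ to $S_l$ has a direct summand $P(D_\mu)$ if and only if $\operatorname{roof}(\mu)\subset\operatorname{base}(\lambda)$. In particular, it has a nonzero projective summand if and only if, for some $l\le r\le n$, the restriction of $D_\lambda$ to $S_r$ has an irreducible projective summand.*

*Proof.* A homomorphism from $D'$ that factors through a projective module extends to the injective hull $P(D')$. If the homomorphism is nonzero, the extension is injective and splits. So $P(D')$ is a summand of the restriction of $D$ if and only if $L=L(D',D)\ne0$. We must show that in this case the pair is standard.

Let $\beta=\operatorname{cont}D'$. If $d_\beta(L)>0$, then $L$ is a pull-back along $\pi$, by Theorem 4.1. But the Brauer homomorphism annihilates $\operatorname{Tr}F[S_n]$, which contradicts (2.1). Hence $d_\beta(L)=0$, and $L$ is attached to a standard pair of the same degrees. By Proposition 2.1, that pair is $(D',D)$. $\square$

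## 6. Blocks and the Gelfand–Tsetlin algebra

For blocks $\beta$ of $S_l$ and $\gamma$ of $S_n$, the product $1_\beta1_\gamma$ is a central idempotent of $Z(l,m)$. The conjecture of Ellers and Murray [8, 9] asserts that it is a primitive central idempotent whenever it is nonzero. The analogous statement for arbitrary finite groups is known to be false [5].

**Theorem 6.1.** *The conjecture fails for every $p\ge5$, with $l=3p-4$ and $n=4p-2$.*

*Proof.* The diagram $\lambda=(2p-2,\,p-1,\,p-2,\,1^3)$ has $n$ boxes. The hook lengths in its first column are $2p+3,\ p+3,\ p+1,\ 3,\ 2,\ 1$, so it is a $p$-core. Let $\gamma$ be its block. Over the $p$-adic integers, this block is $\operatorname{End}_{\mathbb Z_p}(M)$, where $M$ is a projective lattice with character $\chi^\lambda$.

Let $\beta$ be the block of $S_l$ with $p$-core $\nu=(p-2,p-2)$. It has $p$-weight one. Its diagrams, ordered by the leg length of the added rim hook, are
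$$\mu_1=(2p-2,\,p-2),\qquad\mu_2=(2p-3,\,p-1),$$
$$\mu_j=(p-2,\,p-2,\,p+1-j,\,1^{j-1}),\qquad3\le j\le p .$$
The indecomposable projective lattices $P_1,\dots,P_{p-1}$ of this block have characters $\chi^{\mu_j}+\chi^{\mu_{j+1}}$ [11, Chap. 6].

We have $\mu_j\subset\lambda$ exactly for $j\le4$. The skew diagram $\lambda/\nu$ consists of two hooks with no common edge, of shapes $R=(p,1)$ and $R'=(p-2,1^3)$. Each of $\lambda/\mu_1$ and $\lambda/\mu_2$ is $R'$ together with an isolated box. Each of $\lambda/\mu_3$ and $\lambda/\mu_4$ is $R$ together with an isolated box. By the branching rule, the $S_l$-lattice $1_\beta M$ has character
$$u(\chi^{\mu_1}+\chi^{\mu_2})+v(\chi^{\mu_3}+\chi^{\mu_4}),\qquad u=(p+2)\binom p3,\quad v=(p+2)p .$$
A projective lattice is determined by its character, so
$$1_\beta M\cong P_1^{\oplus u}\oplus P_3^{\oplus v}.$$

Let $\epsilon_\lambda$ and $\epsilon_{\mu_j}$ be the central idempotents of the corresponding ordinary characters. The elements
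$$z=\epsilon_\lambda(\epsilon_{\mu_1}+\epsilon_{\mu_2}),\qquad z'=\epsilon_\lambda(\epsilon_{\mu_3}+\epsilon_{\mu_4})$$
are the projections of $M$ onto these two summands. They therefore lie in $\operatorname{End}_{\mathbb Z_p}(M)\subset\mathbb Z_p[S_n]$. They commute with $S_l$ and with every element that commutes with $S_l$. Since $Z(l,m)$ is spanned by class sums, their reductions modulo $p$ are central in it. These reductions are nonzero orthogonal idempotents with sum $1_\beta1_\gamma$. $\square$

For $p=5$, this is a counterexample for $S_{11}\subset S_{18}$, with $\lambda=(8,4,3,1,1,1)$.

The same example shows that the description of the Gelfand–Tsetlin algebra in [19] cannot be reduced modulo $p$ as it stands.

**Corollary 6.2.** *Let $p\ge5$ and $n\ge4p-2$. The subalgebra of $F[S_n]$ generated by the YJM-elements has dimension less than the number of Young tableaux with $n$ boxes, and it is not a maximal commutative subalgebra.*

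*Proof.* The diagrams $\mu_2$ and $\mu_3$ have a common modular constituent, so they have tableaux with the same sequence of residues. The skew diagrams $\lambda/\mu_2$ and $\lambda/\mu_3$ also have a common sequence of residues, namely
$$-2,\,-1,\,0,\,\dots,\,p-5,\quad-3,\,-4,\,-5,\,-3 .$$
For $\lambda/\mu_2$, fill the row of $R'$, then its leg, and then the isolated box. For $\lambda/\mu_3$, fill the first $p-2$ boxes in the row of $R$. Then fill its leg, the next box of the row, the isolated box, and the last box of the row.

Continue both tableaux beyond $\lambda$ in the same way. We obtain tableaux $T,T'$ with $n$ boxes whose content vectors are congruent modulo $p$. Every element of $G=\mathbb Z_p[X_1,\dots,X_n]$ has congruent eigenvalues on the Young vectors $v_T$ and $v_{T'}$. The element $z$ has eigenvalues $1$ and $0$ on them. Thus $z$ does not belong to $G$, although it belongs to the commutative ring
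$$\widetilde G=\mathbb Q_pG\cap\mathbb Z_p[S_n].$$

By [19], the rank of $\widetilde G$ is the number of tableaux. Since $\widetilde G$ is a direct summand of $\mathbb Z_p[S_n]$, its image spans a commutative subalgebra of $F[S_n]$ of this dimension. By Nakayama's lemma, the image of the proper sublattice $G$ spans a proper subalgebra of it. $\square$
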